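\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}{\|\cdot\|}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

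\begin{document}
\title{On the local components of Hilbert modular forms and the
semi-simplicity of $U_p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}\label{section1}
Let $F$ be a totally real number field. By a \emph{form over $F$} we mean
the automorphic representation $\pi$ of $\PGL_2$ generated by a cuspidal
Hilbert newform of parallel weight two and trivial character. If $\pi$ is
unramified at a place $w$ with residue field $\FF_q$, its Hecke eigenvalue
$a_w$ is an algebraic integer with all its conjugates in
$[-2\sqrt q,2\sqrt q]$ (see \cite{Blasius}). For $F=\QQ$, Coleman and
Edixhoven \cite{CE} found one more restriction: the end points never occur.
This is what makes $U_p$ semi-simple on oldforms. We show that, as $F$
varies, there are no further restrictions, and that the last one is a property
of the field $\QQ_p$ alone. In fact we determine which local components,
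ramified or not, can occur together at finitely many places.

The statement needs some terminology. Let $L$ be a finite extension of
$\QQ_p$, with uniformizer $\varpi$ and residue field $\FF_q$. A Weil
$q$-number is an algebraic integer all of whose conjugates have absolute value
$\sqrt q$. An irreducible smooth complex representation of $\PGL_2(L)$ is
\emph{of Weil type} if it is square integrable, or if it is a normalized
principal series $\chi\times\chi^{-1}$ with $\sqrt q\,\chi(\varpi)$ a Weil
$q$-number. It is \emph{exceptional} if $L=\QQ_p$ and it is $\chi\times\chi$
with $\chi^2=1$. A form $\pi$ over $F$ \emph{has an abelian variety} if there
is an abelian variety over $F$ with real multiplication by a field
$K\subset\CC$ whose Frobenius traces over $K$ are the $a_w$, for almost all
$w$. This is expected always to hold. It is known if $[F:\QQ]$ is odd or
$\pi$ is square integrable at some finite place (see \cite{Carayol}).

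\begin{theorem}\label{main}
Let $F_0$ be a totally real field and $S$ a finite set of finite places of
$F_0$. For each $v$ in $S$ let $\pi_v$ be an irreducible smooth representation
of $\PGL_2(F_{0,v})$. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] There are a totally real finite extension $F$ of $F_0$, in which
the places of $S$ split completely, and a form $\pi$ over $F$, having an
abelian variety, such that $\pi_w\cong\pi_v$ for all $v$ in $S$ and all $w|v$.
\item[\rm(b)] Every $\pi_v$ is of Weil type, and none is exceptional.
\end{itemize}
\end{theorem}

The trace formula produces forms with given inertial types \cite{Weinstein},
and with $a_w$ in a given open interval \cite{Serre}, but it does not produce
a given value of $a_w$. Chiriac \cite{Chiriac} extended the theorem of Coleman
and Edixhoven to several classes of Hilbert modular forms, at primes of degree
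one. He observed that it fails at primes of even degree, and expected it to
hold at all primes of odd degree. Theorem~\ref{main} shows that it fails in
every degree greater than one, for every $p$.

For classical forms of weight $k\geq3$, it is shown in \cite{CE} that Tate's
conjecture implies that $x^2-a_px+\eps(p)p^{k-1}$ has no double root. We have
not been able to remove this hypothesis in general. We do remove it, for all
primes $p$ and all even weights, at the infinitely many levels that divide
$4\cdot3^n$, $2\cdot5^n$ or $7^n$ for some $n$; see Theorem~\ref{towers}.

The proof of Theorem~\ref{main} runs the argument of \cite{CE} backwards.
Honda--Tate theory gives an abelian variety over $\FF_q$ with the required
Frobenius and descent datum. We look for a weakly admissible filtration on its
crystalline cohomology, and find one except in the exceptional case. Such a
filtration gives an abelian variety over $L$; this way of lifting and
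descending is due to Volkov \cite{Volkov}, who treated tame descent to $\QQ_p$.
Nearby points of a Hilbert modular variety have exactly the same local
representation, so Moret-Bailly's theorem gives a global abelian variety.
Taylor's method \cite{Taylor2} makes it modular over an extension, and an idea
of Snowden \cite[\S8]{Snowden} keeps the places of $S$ split.

Section~\ref{section2} contains the local part of the proof and
Section~\ref{section3} the global part. Section~\ref{section4} gives the
consequences for Hecke eigenvalues, for $U_w$ and for Shimura curves.
Section~\ref{section5}, on higher weights, is elementary and independent of the
others. The method of Sections~\ref{section2} and~\ref{section3} is not
available there, for lack of a moduli space of motives.

\section{The local problem.}\label{section2}
Let $K\subset\CC$ be a totally real number field. A \emph{$K$-variety} over a
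perfect field is an abelian variety $A$ of dimension $[K:\QQ]$ with an
embedding of $K$ in $\End^0(A)=\QQ\otimes\End(A)$. We write $\End^0_K(A)$ for
the commutant of $K$. A $K$-variety has a $K$-linear polarization
(\cite[\S1]{Rapoport}). For $l$ invertible in the base field, $V_l(A)$ is free
of rank two over $K\otimes\QQ_l$, with cyclotomic determinant. We choose an
embedding of $\QQ_l$ in $\CC$ and put
$V(A)=\CC\otimes_{K\otimes\QQ_l}V_l(A)$. Since $\QQ_l\otimes\End(A)$ acts
faithfully on $V_l(A)$, the algebra $\CC\otimes_K\End^0_K(A)$ acts faithfully
on $V(A)$.

Let $L$ be as in the introduction, with $q=p^f$. Let $W_L$ be its Weil group
and $I_L$ the inertia group. We give arithmetic Frobenius elements degree one,
and put $\|\gamma\|=q^{\deg\gamma}$. To an irreducible representation of
$\PGL_2(L)$ we attach its Langlands parameter twisted by $\nm^{1/2}$. This is
a Weil--Deligne representation $r$ with determinant $\nm$. The representations
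of Weil type correspond to the following $r$, which we also call of Weil type.
\begin{itemize}
\item[(I)] $r=\psi\oplus\overline\psi$, where $\psi(\gamma)$ is a Weil
$q$-number when $\deg\gamma=1$.
\item[(II)] $r=\delta_0\otimes\nm^{1/2}$, where $\delta_0$ is irreducible with
finite image in $\SL_2(\CC)$.
\item[(III)] The monodromy operator is non-zero. Then $r$ is the
representation of a Tate curve, twisted by a character of order at most two.
\end{itemize}
The exceptional case is that in which $L=\QQ_p$ and $r$ is scalar. Note that a
scalar $r$ is $\nm^{1/2}\oplus\nm^{1/2}$, up to a quadratic twist.

For a $K$-variety $A$ over $L$, let $r(A)$ be the Weil--Deligne representation
of $V(A)$. The characters of the toric part of the potential semi-stable
reduction of $A$ span a $K$-vector space of dimension zero or one. If the
dimension is one, $r(A)$ is of type (III), and the twist is given by the Galois
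action on this space. Otherwise $A$ has potentially good reduction
$\overline B$ over $\Fbar_q$, and $W_L$ acts through a homomorphism to
$\End^0_K(\overline B)^*$ (see \cite{SerreTate}). Some power of an element of
degree one is then a Frobenius endomorphism, so $r(A)$ is semi-simple, and of
type (I) or (II). In all cases $r(A)$ is independent of $l\neq p$ and of the
embedding of $\QQ_l$.

The following proposition and its proof are in substance
\cite[Thm.~2.1]{CE}.

\begin{proposition}\label{necessary}
If $A$ is a $K$-variety over $L$, then $r(A)$ is of Weil type and is not
exceptional.
\end{proposition}
\begin{proof}
Only the second assertion remains to be proved. Suppose that $L=\QQ_p$ and that
$r(A)$ is scalar. After a quadratic twist and an isogeny, we may assume that
$r(A)$ is unramified and that the ring of integers $O_K$ acts on $A$. By the
faithfulness noted above, inertia acts trivially on all of $V_l(A)$, so $A$ has
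good reduction. For the same reason the Frobenius endomorphism of the reduction
is an element $\alpha$ of $O_K$, with $\alpha^2=p$. The Lie algebra of the
N\'eron model is an $O_K$-stable lattice in a free $K\otimes\QQ_p$-module of
rank one, hence is isomorphic to $O_K\otimes\ZZ_p$. Frobenius has zero
differential, so $\alpha$ kills $O_K/pO_K$. Then $p^2$ divides $\alpha^2=p$,
which is absurd.
\end{proof}

For the converse we first construct the special fibre.

\begin{lemma}\label{fibre}
Let $r$ be of type {\rm(I)} or {\rm(II)}. There are a totally real field
$K\subset\CC$, a $K$-variety $B$ over $\FF_q$, a division $K$-algebra
$H\subset\End^0_K(B)$ containing $\Frob_B$, and a continuous homomorphism
$\delta\colon\Gal(\overline L/L)\to H^*$ with finite image, such that
$$
\beta(\gamma)=\delta(\gamma)\Frob_B^{\deg\gamma}\qquad(\gamma\in W_L)
$$
defines a representation on $V(B)$ isomorphic to $r$. If $r$ is unramified, one
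can take $\delta=1$.
\end{lemma}
\begin{proof}
In case (I), let $\alpha$ be the value of $\psi$ at some element of degree one.
By Honda--Tate theory \cite{Tate} there is a simple abelian variety $B_1$ over
$\FF_q$ with Frobenius $\alpha$. The algebra $H_1=\End^0(B_1)$ is central over
$\QQ(\alpha)$, of some dimension $e^2$, and $2\dim B_1=e[\QQ(\alpha):\QQ]$. By
adjoining roots of unity to $\QQ(\alpha)$ we obtain a CM field $H\subset\CC$
that contains the values of $\psi$ and splits $H_1$. Put
$m=[H:\QQ(\alpha)]/e$ and $B=B_1^m$. Then $H$ embeds over $\QQ(\alpha)$ in
$M_m(H_1)=\End^0(B)$, and $[H:\QQ]=2\dim B$. Let $K$ be the maximal totally
real subfield of $H$. An element $h$ of $H$ has eigenvalues $h$ and
$\overline h$ on $V(B)$. The character
$\delta(\gamma)=\psi(\gamma)\alpha^{-\deg\gamma}$ has finite image $\psi(I_L)$.
It therefore extends to the Galois group, and it has the required property.

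In case (II), let $\Gamma$ be the image of $\delta_0$, and $K_0$ the totally
real field generated by its traces. The $K_0$-span $H_0$ of $\Gamma$ is a
quaternion algebra. It is totally definite, because finite subgroups of
$\SL_2(\RR)$ are abelian. Let $B_1$ be the simple abelian variety over $\FF_q$
with Frobenius $\sqrt q$. Its dimension is $[\QQ(\sqrt q):\QQ]$, and
$H_1=\End^0(B_1)$ is a totally definite quaternion algebra over $\QQ(\sqrt q)$.
Choose a totally real field $K\supset K_0(\sqrt q)$ over which $H_0$ and $H_1$
split at all finite places. Over $K$ they then become isomorphic to the same
division algebra $H$. In the isogeny category put
$B=K\otimes_{\QQ(\sqrt q)}B_1$. Then $\End^0_K(B)=H$ and $\Frob_B=\sqrt q$. We
take for $\delta$ the composite of $\delta_0$ with
$\Gamma\subset H_0^*\to H^*$.
\end{proof}

Let $L'/L$ be the finite Galois extension cut out by $\delta$, with group
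$\Delta$. Let $L_0$ and $L_0'$ be the maximal subfields of $L$ and $L'$ that are
unramified over $\QQ_p$. Put
$$
D=\QQ\otimes H^1_{\rm crys}(B/W(\FF_q)),\qquad D'=L_0'\otimes_{L_0}D,
$$
and let $\phi$ be the crystalline Frobenius. Recall that $D$ is free over
$M\otimes_\QQ L_0$ for every subfield $M$ of $\End^0(B)$. We let $g\in\Delta$
act on $D'$ and on $L'\otimes_{L_0}D$ by $g\otimes(\delta(g)^*)^{-1}$. This
action commutes with $K$ and, on $D'$, with $\phi$.

\begin{lemma}\label{filtration}
Assume either that $r$ is not scalar, or that $r$ is scalar, $\delta=1$ and
$L\neq\QQ_p$. Then there is a $\Delta$-stable free $K\otimes_\QQ L'$-submodule
$\Fil$ of rank one of $L'\otimes_{L_0}D$ such that $D'$ is weakly admissible
for the filtration with jumps $0$ and $1$ and with $\Fil^1=\Fil$.
\end{lemma}
\begin{proof}
By Galois descent, to give $\Fil$ is to give a free submodule of rank one of
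$D_L=(L'\otimes_{L_0}D)^\Delta$, which is free of rank two over
$K\otimes_\QQ L$. The problem decomposes according to the primes $\pp$ of $K$
above $p$. Fix one, and put $d=[K_\pp:\QQ_p]$. For any choice of $\Fil$ we have
$t_H(D'_\pp)=d$, and a $K$-linear polarization shows that $t_N(D'_\pp)=d$.

If $D'_\pp$ is not weakly admissible, the first step $X$ of its
Harder--Narasimhan filtration satisfies $t_H(X)>t_N(X)$. Being canonical, $X$
is stable under $K_\pp$ and $\Delta$. As $\phi$ permutes the factors of
$K_\pp\otimes_{\QQ_p}L_0'$ transitively, $X$ is free of rank one over this
ring. So it suffices to choose $\Fil$ such that $t_H(X)\leq t_N(X)$ for all
free submodules $X$ of rank one that are stable under $\phi$ and $\Delta$.

Suppose first that $r$ is not scalar. For $\gamma$ in $W_L$ we have, on $D'$,
$$
\gamma^{-1}\phi^{f\deg\gamma}=1\otimes\beta(\gamma)^*.
$$
Hence $X$ is stable under all $\beta(\gamma)^*$. Some $\beta(\gamma)$ is not in
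$K$; it then generates a subfield $M$ of $H$ that is quadratic over $K$. The
module $D'$ is free of rank one over $M\otimes_\QQ L_0'$, which is a product of
fields. Hence it has only finitely many submodules over this ring, and there
are only finitely many $X$. Over each factor of $K_\pp\otimes_{\QQ_p}L$ choose
a line in $D_L$ different from those given by the $X$. Then
$t_H(X)=0\leq t_N(X)$ for all of them.

Now suppose that $r$ is scalar and $L'=L$, and put $n=[L:\QQ_p]$. Then
$\phi^f$ is an element of $K$ whose square is $q$, so $t_N(X)=d/2$ for every
$X$. Fix an embedding of $K_\pp$ in $\Qbar_p$. The space
$\Qbar_p\otimes_{K_\pp}D_\pp$ is the sum of $f$ planes, indexed by the
embeddings of $L_0$ and permuted cyclically by $\phi$. Since $\phi^f$ is a
scalar, $\phi$ identifies their projective lines with a single one, $\PP$. Each
$X$ defines one point $x$ of $\PP$. A choice of $\Fil$ defines $n$ points
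$x_\tau$ of $\PP$, one for each embedding $\tau\colon L\to\Qbar_p$. The
intersection of $\Fil$ with $L\otimes_{L_0}X$ has dimension
$\#\{\tau:x_\tau=x\}$ over $K_\pp$. Its dimension over $L$ is therefore
$$
t_H(X)=\frac dn\,\#\{\tau:x_\tau=x\}.
$$
Let $e_1,e_2$ be a basis of $L\otimes_{L_0}D_\pp$ over
$R=K_\pp\otimes_{\QQ_p}L$, and take $\Fil=R(e_1+te_2)$ with $t$ in $R$. That the
$x_\tau$ be distinct is a non-empty Zariski open condition on the image of $t$
in $\Qbar_p\otimes_{K_\pp}R=\Qbar_p^{\,n}$, and $R$ is Zariski dense in this
space. So we can choose the $x_\tau$ distinct. Then
$t_H(X)\leq d/n\leq d/2$, because $n\geq2$.
\end{proof}

\begin{proposition}\label{sufficient}
If $r$ is of Weil type and is not exceptional, then $r\cong r(A)$ for some
totally real $K\subset\CC$ and some $K$-variety $A$ over $L$.
\end{proposition}
\begin{proof}
In case (III) we take a twist of a Tate curve. If $r$ is scalar, a quadratic
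twist reduces us to the case where it is unramified. So we may assume that we
have $B$, $\delta$ and $\Fil$ as in Lemmas~\ref{fibre} and~\ref{filtration}.
Let $k'$ be the residue field of $L'$.

A weakly admissible filtered $\phi$-module over $L'$ with jumps $0$ and $1$
comes from a $p$-divisible group $G$ over $O_{L'}$ (\cite{ColmezFontaine} and
\cite[Thm.~0.3]{Kisin}). In our case $G_{k'}$ is the $p$-divisible group of an
abelian variety isogenous to $B_{k'}$. By the theorem of Serre and Tate, $G$
defines a formal lifting of that abelian variety. A homomorphism between
special fibres has a non-zero multiple that lifts if and only if it respects
the Hodge filtrations (\cite[Thm.~3.15]{BerthelotOgus}). This applies to the
elements of $K$. It also applies to a $K$-linear polarization, since a module
of rank one is isotropic for an alternating $K\otimes L'$-bilinear form. So the
lifting is algebraic, and its generic fibre $A'$ is a $K$-variety over $L'$.

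For $g$ in $\Delta$, the conjugate ${}^gA'$ is the lifting of $B_{k'}$, up to
isogeny, with filtration $(g\otimes1)\Fil$. The $\Delta$-stability of $\Fil$
says that this is $\delta(g)^*\Fil$. Hence $\delta(g)$ lifts to a $K$-linear
quasi-isogeny $u_g\colon{}^gA'\to A'$. We have $u_{gh}=u_g\circ{}^gu_h$, since
this holds on the special fibre, where $\delta(h)$ is defined over $\FF_q$.
Galois descent is effective for abelian varieties up to isogeny
(\cite[\S8]{Ribet1}), so we obtain a $K$-variety $A$ over $L$. An element
$\gamma$ of $W_L$, with image $g$ in $\Delta$, acts on $V_l(A)=V_l(A')$ by
$y\mapsto u_g(\gamma y)$. After specialization to $V_l(B)$ this is
$\delta(g)\Frob_B^{\deg\gamma}$. Hence $r(A)\cong r$.
\end{proof}

\section{The global problem.}\label{section3}
We use Moret-Bailly's theorem \cite{MoretBailly} in the following form
(\cite[Prop.~2.1]{HST}). Let $Y$ be a smooth geometrically connected variety
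over a number field $E$, let $E'/E$ be a finite extension, and let $\Sigma$ be
a finite set of places of $E$. For $v$ in $\Sigma$ let $\Omega_v$ be a
non-empty open subset of $Y(E_v)$. Then there are a finite extension $F$ of
$E$, linearly disjoint from $E'$ and completely split above $\Sigma$, and a
point of $Y(F)$ that lies in $\Omega_v$ at every place above every $v$ in
$\Sigma$. The next lemma shows that the conditions that we want to impose are
open.

\begin{lemma}\label{constancy}
Let $Y$ be a variety over $L$, and $\mathcal A\to Y$ an abelian scheme of
relative dimension $[K:\QQ]$ with an action of $O_K$. Then the isomorphism
class of $r(\mathcal A_y)$ is a locally constant function of $y\in Y(L)$.
\end{lemma}
\begin{proof}
Fix $l\neq p$. For each $m$, the $O_K[\Gal(\overline L/L)]$-module
$\mathcal A_y[l^m]$ is locally constant, by Krasner's lemma. In particular,
near a given point all $\mathcal A_y[l^2]$ become constant over one finite
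Galois extension $L'$. Then all $\mathcal A_y$ are semi-stable over $L'$, and
$r(\mathcal A_y)$ is trivial on $I_{L'}$.

This leaves finitely many possibilities for $r(\mathcal A_y)$. In case (I), the
restriction of $\psi$ to $W_{L'}$ is determined by a Frobenius eigenvalue of an
abelian variety of given dimension over a given finite field. In case (II), a
fixed power of Frobenius is central in $W_L/I_{L'}$ and acts in $\delta_0$ by
$\pm1$, so $\delta_0$ factors through a fixed finite group. In case (III) there
are finitely many twists. Non-isomorphic representations of Weil type have
different trace functions on $W_L$. So finitely many of them are distinguished
by their traces modulo $l^m$, for $m$ large, and these are determined by
$\mathcal A_y[l^m]$.
\end{proof}

\begin{proposition}\label{globalize}
Let $F_0$ and $S$ be as in Theorem~\ref{main}. For each $v$ in $S$, let $r_v$
be of Weil type and not exceptional. There are a totally real finite extension
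$F_1$ of $F_0$, completely split above $S$, a totally real field $K$, and a
$K$-variety $A$ over $F_1$ with an action of $O_K$, such that
$r(A_{F_{1,u}})\cong r_v$ for all $v$ in $S$ and all $u|v$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the union of $S$ and the infinite places. For $v$ in $S$ let
$A_v$ be given by Proposition~\ref{sufficient}, and for $v$ infinite let $A_v$
be an elliptic curve over $\RR$. Extending the field of coefficients by Serre's
tensor construction does not change $r(A_v)$, and neither does an isogeny. So
we may assume that all $A_v$ are $K$-varieties for the same $K$, with an action
of $O_K$.

We next put them on the same Hilbert modular variety. The symmetric
$O_K$-linear homomorphisms from $A_v$ to its dual form an invertible
$O_K$-module $P(A_v)$, with a notion of positivity (\cite[\S1]{Rapoport}). It
thus has a class in the narrow class group of $K$. For a fractional ideal
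$\mathfrak a$, and for a totally real extension $K'$ of $K$ with relative
different $\mathfrak d$, we have
$$
P(\mathfrak a\otimes A_v)=\mathfrak a^{-2}\otimes P(A_v),\qquad
P(O_{K'}\otimes A_v)=\mathfrak d^{-1}\otimes P(A_v),
$$
the tensor products being over $O_K$. Represent the ratios of the classes of
the $P(A_v)$ by ideals. Choose a totally real quadratic extension $K'$ of $K$
that is ramified at all primes dividing these ideals. In $K'$ they become
squares. So after replacing $K$ by $K'$, and each $A_v$ by a suitable
$\mathfrak a_v\otimes A_v$, all $P(A_v)$ are isomorphic, with their positivity,
to one ideal $\mathfrak c$.

The stack $\mathcal M$ over $\QQ$ of $\mathfrak c$-polarized abelian schemes
with real multiplication by $O_K$ is smooth and geometrically connected
(\cite{Rapoport}). It is the quotient by $G=\GL_2(O_K/3O_K)$ of the
quasi-projective scheme $\mathcal M(3)$ that classifies in addition a basis of
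the $3$-torsion. Embed $G$ in some $\GL_m$ over $\QQ$ and put
$Y=(\mathcal M(3)\times\GL_m)/G$. This is a $\GL_m$-torsor over $\mathcal M$.
Hence it is a smooth geometrically connected variety, and it carries a family
$\mathcal A$. By Hilbert's Theorem~90, each $A_v$ is the fibre of $\mathcal A$
at a point of $Y(F_{0,v})$.

For $v$ infinite let $\Omega_v=Y(\RR)$. For $v$ in $S$ let $\Omega_v$ be the set
of $y$ with $r(\mathcal A_y)\cong r_v$, which is open by Lemma~\ref{constancy}.
These sets are non-empty, and Moret-Bailly's theorem gives $F_1$ and $A$.
\end{proof}

We call a $K$-variety over a totally real field \emph{modular} if its Frobenius
traces are the Hecke eigenvalues of a form, at almost all places. The next
result is a case of the potential modularity theorems of \cite{Taylor2} and
\cite{Snowden}. We deduce it from the following three published facts, in which
$E$ is a totally real field.
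\begin{enumerate}
\item An elliptic curve over $E$ whose mod $5$ representation has image
containing $\SL_2(\FF_5)$ is modular (\cite[Thm.~3]{FLS}).
\item Let $l\geq7$ be unramified in $E$. Let $\rho$ and $\rho_0$ be finitely
ramified two-dimensional $l$-adic representations of $\Gal(\overline E/E)$,
crystalline with Hodge--Tate weights $0$ and $1$ for every embedding of $E$ in
$\Qbar_l$. Suppose that they have the same reduction, with image containing
$\SL_2(\FF_l)$. If $\rho_0$ is modular, so is $\rho$ (\cite[Thm.~5.2]{Gee}).
\item A two-dimensional $l$-adic representation of $\Gal(\overline E/E)$ that is
irreducible and modular over a totally real solvable Galois extension of $E$ is
modular (solvable descent; see \cite[\S4]{Gee}).
\end{enumerate}

\begin{proposition}\label{modular}
Let $A$ be a $K$-variety with an action of $O_K$ over a totally real field
$F_1$. Suppose that it is of type {\rm(II)} at some place and has split toric
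reduction at another. Let $S_1$ be a finite set of finite places of $F_1$. Then
$A$ is modular over some totally real finite extension $F$ of $F_1$ that is
completely split above $S_1$.
\end{proposition}
\begin{proof}
Fix a $K$-linear polarization of $A$, and an elliptic curve $C_0$ over $F_1$
whose mod $5$ image contains $\SL_2(\FF_5)$. Choose a prime $l\geq7$ that splits
completely in $K$ and in $F_1$. We take it prime to $S_1$, to the places of bad
reduction of $A$ and $C_0$, and to the degree of the polarization. We also take
it prime to the order of the image of $\delta_0$ at the first given place, and
to the order of the component group at the second. Let $\lambda$ be a prime of
$K$ above $l$. The first place shows that $A[\lambda]$ is irreducible. The
second shows that the image of Galois in $\GL_2(\FF_l)$ contains an element of
order $l$. Hence this image contains $\SL_2(\FF_l)$.

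Let $Z$ be the curve over $F_1$ that classifies elliptic curves $C$ with
symplectic isomorphisms $C[l]\cong A[\lambda]$ and $C[5]\cong C_0[5]$. It is a
twist of a component of the modular curve of level $5l$, so it is smooth and
geometrically connected. It has points at all real places: complex conjugation
acts as ${\rm diag}(1,-1)$ on each module involved, and the centralizer of this
matrix contains elements of every determinant.

We claim that at each place above $l$ the curve $Z$ has a point with integral
$j$-invariant over a finite unramified extension of $\QQ_l$. The $l$-divisible
group $A[\lambda^\infty]$ over $\ZZ_l$ has height two and dimension one, and is
principally polarized. Over $\Fbar_l$ it is isomorphic to the $l$-divisible
group of an elliptic curve. The automorphisms of the latter multiply the Weil
pairing by arbitrary elements of $\ZZ_l^*$, so we can take the isomorphism to
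be symplectic. The theorem of Serre and Tate gives an elliptic curve $C$ over
$W(\Fbar_l)$ with a symplectic isomorphism $C[l]\cong A[\lambda]$. Over
$W(\Fbar_l)$ both $C[5]$ and $C_0[5]$ are constant, so we get a point of $Z$
over the fraction field. Since $Z$ is smooth, this point can be approximated by
points over finite unramified extensions of $\QQ_l$. This proves the claim.

Finitely many local Galois extensions can be realized as the completions of a
solvable Galois extension (\cite[Lemma~4.1.2]{CHT}). So there is a totally real
solvable Galois extension $F_2$ of $F_1$, unramified above $l$, such that $Z$
has points over its completions above $S_1$, and points with integral
$j$-invariant over its completions above $l$. Apply Moret-Bailly's theorem to
the Weil restriction of $Z_{F_2}$ to $F_1$. We obtain a totally real extension
$F$ of $F_1$, completely split above $S_1$ and $l$, and linearly disjoint from
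$F_2(A[\lambda],C_0[5])$. We also obtain a point of $Z(FF_2)$, given by an
elliptic curve $C$ whose $j$-invariant is integral above $l$. As $C[5]$ is
unramified above $l$, the curve $C$ has good reduction there.

The groups $\SL_2(\FF_5)$ and $\SL_2(\FF_l)$ are perfect, so they are contained
in the images of Galois over $F_2$, and hence over $FF_2$. By fact~1, $C$ is
modular. By fact~2, $V_\lambda(A)$ is modular over $FF_2$. By fact~3, it is
modular over $F$. Its Hodge--Tate weights and its determinant show that the
corresponding newform has parallel weight two and trivial character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If a form $\pi$ and a $K$-variety $A$ over $F$ have the same traces at almost
all places, then $\pi_w$ corresponds to $r(A_{F_w})$ at every finite place $w$
(\cite{Carayol}, \cite{Taylor1}). So (a) implies (b), by
Proposition~\ref{necessary}.

Assume (b). Add two places to $S$, with a supercuspidal representation at one
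and the Steinberg representation at the other. Proposition~\ref{globalize}
gives $F_1$ and $A$. Proposition~\ref{modular}, applied with $S_1$ the set of
places above $S$, gives $F$ and $\pi$.
\end{proof}

\begin{remark}\label{noCM}
The forms constructed in this proof are Steinberg at some place. In particular,
they do not have complex multiplication.
\end{remark}

\section{Applications.}\label{section4}
In this section $L$ is again a finite extension of $\QQ_p$ with residue field
$\FF_q$. By Krasner's lemma and weak approximation, $L$ is a completion of a
totally real field.

\begin{corollary}\label{eigenvalues}
Let $a$ be a complex number. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] There are a totally real field $F$, a place $w$ with
$F_w\cong L$, and a form over $F$ having an abelian variety, unramified at $w$,
with $a_w=a$.
\item[\rm(b)] The number $a$ is an algebraic integer, all its conjugates lie in
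$[-2\sqrt q,2\sqrt q]$, and $a^2\neq4q$ if $L=\QQ_p$.
\end{itemize}
\end{corollary}
\begin{proof}
The unramified representation with eigenvalue $a$ is of Weil type if and only
if the roots of $x^2-ax+q$ are Weil $q$-numbers. Its parameter is scalar if and
only if these roots are equal. Now apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{notss}
Suppose that $L\neq\QQ_p$. There are a totally real field $F$, a prime $w$ with
$F_w\cong L$, and an ideal $\mathfrak n$ prime to $w$, such that $U_w$ is not
semi-simple on the cusp forms of parallel weight two and level
$\Gamma_0(\mathfrak nw)$. The Hecke algebra of this space is not reduced.
\end{corollary}
\begin{proof}
Take a form with $a_w=2\sqrt q$, and let $\mathfrak n$ be its level. On the two
oldforms of level $\mathfrak nw$ that it gives, $U_w$ acts by the companion
matrix of $(x-\sqrt q)^2$, which is not diagonalizable.
\end{proof}

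\begin{remark}
Some cases can be seen directly. There is a newform of weight two and level
$43$ with $a_2=\sqrt2$. The roots of $x^2-a_2x+2$ have the same cube
$-\sqrt8$. So its base change to $\QQ(\cos(2\pi/7))$, in which $2$ is inert,
has eigenvalue $-2\sqrt8$ at a prime of degree three.
\end{remark}

\begin{corollary}\label{jacobians}
Let $B$ be a simple abelian variety over $\FF_q$. If $L=\QQ_p$, assume that
$\Frob_B^2\neq p$. Then there is a Shimura curve over a totally real field $F$,
with good reduction at a place $w$ with $F_w\cong L$, such that $B$ is an
isogeny factor over $\FF_q$ of the reduction of its jacobian.
\end{corollary}
\begin{proof}
Let $\alpha$ be a Frobenius eigenvalue of $B$. By Corollary~\ref{eigenvalues}
and Remark~\ref{noCM} there is a form with $a_w=\alpha+\overline\alpha$ that is
Steinberg at some other place. It transfers to a quaternion algebra that is
split at exactly one real place and at all finite places except possibly that
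one. So it occurs on a Shimura curve of level and discriminant prime to $w$.
This curve has good reduction at $w$, and $\alpha$ is a Frobenius eigenvalue of
its jacobian (\cite{Carayol}). Tate's isogeny theorem finishes the proof.
\end{proof}

\section{Higher weights.}\label{section5}
In this section the forms are classical, and $(l,M)$ is one of the pairs
$(3,4)$, $(5,2)$, $(7,1)$. The idea is to compare a congruence for $a_p$ with
the same congruence for a Galois conjugate. In level one this can be done with
Hatada's congruence $a_p\equiv1+p$ modulo $8$, for $p$ odd (\cite{Hatada}); we
believe that this observation is due to Gouv\^ea \cite{Gouvea}. Congruences
modulo an odd prime $l$ have the advantage that they persist when the level is
multiplied by a power of $l$. The ones we need are well known.

\begin{lemma}\label{eisenstein}
Let $f$ be a cuspidal eigenform of weight $k\geq2$ and of level dividing $Ml^n$,
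whose character has conductor a power of $l$. Its semi-simple mod $l$
representation $\rhobar$, at any prime above $l$, is $\omega^i\oplus\omega^j$
with $i+j$ odd, where $\omega$ is the mod $l$ cyclotomic character.
\end{lemma}
\begin{proof}
Suppose that $\rhobar$ is irreducible. Then it comes from $\Gamma_1(M)$
(\cite[Thm.~2.1]{Ribet2}). Some twist of it by a power of $\omega$ comes from a
mod $l$ eigenform on $\Gamma_1(M)$ of weight at most $l+1$
(\cite[Thm.~3.4]{Edixhoven}), which is cuspidal because $\rhobar$ is
irreducible. Counting zeros shows that a non-zero cusp form on $\Gamma_1(M)$
has weight at least $5$, $8$, $12$ for $M=4$, $2$, $1$ respectively. In each
case this exceeds $l+1$.

So $\rhobar$ is a sum of two characters. Their product is odd and unramified
outside $l$, hence is an odd power of $\omega$. In particular their conductors
at $2$ are equal. These conductors are $1$ or at least $4$, and their product
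divides $M$. So both characters are unramified outside $l$, and are powers of
$\omega$.
\end{proof}

\begin{theorem}\label{towers}
Let $f=\sum a_mq^m$ be a normalized cuspidal eigenform of even weight $k\geq2$
and of level $N$ dividing $Ml^n$, whose character $\eps$ has conductor a power
of $l$. Then, for every prime $p$ not dividing $N$, the roots of
$x^2-a_px+\eps(p)p^{k-1}$ are distinct, and $|a_p|<2p^{(k-1)/2}$.
\end{theorem}
\begin{proof}
The inequality follows from the first assertion and Deligne's theorem on the
absolute values of the roots. Suppose that $\alpha$ is a double root. Then
$a_p=2\alpha$ and $\alpha^2=\eps(p)p^{k-1}$.

Assume first that $p\neq l$, and fix a prime of $\Qbar$ above $l$.
Lemma~\ref{eisenstein} gives $\alpha\equiv p^i\equiv p^j$ with $i-j$ odd. Hence
$p$ has odd order modulo $l$; in particular $(p,l)\neq(3,7)$. Since $\eps$ is
even, its order divides $l^n(l-1)/2$. It follows that $p$ is unramified in
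$\QQ(\eps(p))$. The valuation of $\alpha$ at $p$ is $(k-1)/2$, which is not an
integer, so $\alpha$ is not in this field. Hence some automorphism $\sigma$ of
$\Qbar$ sends $\alpha$ to $-\alpha$. The form $\sigma(f)$ also satisfies the
hypotheses of Lemma~\ref{eisenstein}, so $-\alpha$ is congruent to a power of
$p$ too. Then $-1$ is a power of $p$ modulo $l$, although $p$ has odd order.

Now assume that $p=l$. Then $\eps$ is trivial, and $a_p$ has valuation
$(k-1)/2$, which is greater than $\lfloor(k-2)/(p-1)\rfloor$. The $p$-adic
representation of $f$ is crystalline at $p$, with Frobenius polynomial
$x^2-a_px+p^{k-1}$ (see \cite[\S3]{CE}). Under this inequality, Berger, Li and
Zhu \cite{BLZ} show that its reduction at $p$ is induced from the $(k-1)$st
power of a fundamental character of level two. As $p+1$ does not divide the odd
number $k-1$, this reduction is irreducible. That contradicts
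Lemma~\ref{eisenstein}.
\end{proof}

\begin{corollary}
Let $N$ divide $4\cdot3^n$, $2\cdot5^n$ or $7^n$, let $k\geq2$ be even, and let
$p$ be a prime not dividing $N$. Then $U_p$ is semi-simple on
$S_k(\Gamma_0(Np))$ and on $S_k(\Gamma_0(Np^2))$.
\end{corollary}
\begin{proof}
The decomposition into old and new parts in \cite[\S4]{CE} reduces this to the
statement that $x^2-a_px+p^{k-1}$ has distinct roots for all eigenforms in
$S_k(\Gamma_0(N))$. This is Theorem~\ref{towers}.
\end{proof}

\begin{remark}
For odd $k$, the first step of the proof of Theorem~\ref{towers} still shows
that the roots are distinct when $p$ has even order modulo $l$. The second step
fails, since $\alpha$ need not be conjugate to $-\alpha$.
\end{remark}

\end{document}
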